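\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\field}{\Bbbk}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fm}{\mathfrak{m}}
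\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Ends and splittings of Hopf algebras]{Ends and splittings of\\ cocommutative Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Stallings' theorem on ends for the Hopf algebras obtained by adjoining a primitive Ore variable to a tensor Hopf algebra. These are the enveloping algebras of free-by-cyclic Lie algebras; no grading is assumed. Over an algebraically closed field of characteristic $0$, a finitely generated Lie algebra $L$ of this kind satisfies $H^1(L,U(L))\neq0$ if and only if it is a free product or a linear extension of a subalgebra. The second alternative cannot be omitted. It follows that $L$ is assembled in finitely many steps from one-ended pieces.
\end{abstract}

\maketitle

\section*{Introduction}

Aguiar and Sottile~\cite{AS} showed that the Hopf algebras of ordered and of heap-ordered trees of Grossman and Larson~\cite{GL} are tensor Hopf algebras, that is, free products of copies of $\field[x]$. Their proof relies on a grading, as do later freeness theorems such as~\cite{YZ}. Behind these results lies a general problem: to recognize the connected cocommutative Hopf algebras, graded or not, that are built from smaller ones by free constructions. In characteristic $0$ this is a problem about enveloping algebras.

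For group algebras the answer is Stallings' theorem~\cite{St}. A finitely generated torsion-free group $G\neq1$ has $H^1(G,\field G)\neq0$ exactly when it is infinite cyclic or a free product. Accordingly, call a finitely generated Lie algebra $L\neq0$ \emph{one-ended} if $H^1(L,U(L))=0$. Ends of Lie algebras go back to Feldman~\cite{Fe}, and a homological Bass--Serre theory was developed by Kochloukova and Mart\'\i nez-P\'erez~\cite{KM}. We know of no earlier theorem that derives a splitting of a Lie algebra from the nonvanishing of this cohomology group alone.

The literal translation of Stallings' theorem is false. The Lie algebra
\begin{equation}\tag{$*$}\label{E:example}
\langle\, t,x,z,b\ \mid\ [t,x]=0,\ [t,z]=[x,b]\,\rangle
\end{equation}
is neither one-ended nor a free product (Example~\ref{Ex:main}). It comes from a construction which we call a \emph{linear extension}: one adjoins to a Lie algebra $A$, as freely as possible, a module isomorphic to a left ideal of $U(A)$. The resulting dictionary is as follows.

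\smallskip
\begin{center}
\begin{tabular}{c|c}
\textbf{Torsion-free groups} & \textbf{Lie algebras}\\
\hline\hline
span of the vertices of a tree & module coalgebra $M$ with $\ker\epsilon$ free\\
\hline
free product & free product\\
\hline
free product with $\mathbb Z$ & linear extension by a free module\\
\hline
(none) & linear extension by a nonfree ideal\\
\hline\hline
\end{tabular}
\end{center}
\medskip

We prove that this dictionary is complete for \emph{free-by-cyclic} Lie algebras, those with a free ideal of codimension one. The class contains every Lie algebra with a presentation
\[
\langle\, t,\ a_1,\dots,a_s,\ b_1,\dots,b_r\ \mid\ [t,a_i]=w_i(a,b),\ 1\le i\le s\,\rangle ,
\]
where the $w_i$ are arbitrary Lie polynomials. A finitely generated member which is not one-ended is a free product or a linear extension (Theorem~\ref{T:ends}), and the decomposition ends after finitely many steps (Theorem~\ref{T:structure}). In particular, its enveloping algebra is a tensor Hopf algebra precisely when it has no one-ended subalgebra (Corollary~\ref{C:free}). We expect Theorem~\ref{T:ends} to hold for all finitely generated Lie algebras, but we do not prove this.

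The usual proofs for groups select a cut of least size. We have no substitute for that argument. Instead we multiply cohomology classes of the free ideal, and enlarge a multiplicatively closed family of classes until it contains one coming from $L$. The enlargement is modeled on Langton's elementary modifications of vector bundles~\cite{La}, and plays the role of unfolding for graphs of free groups~\cite{DF}. That it cannot stop too early follows from the nilpotency of finite dimensional Zinbiel algebras~\cite{DT,To}. The bracket in Section~\ref{S:split} is a form of the double Schouten bracket of Van den Bergh~\cite{VdB}. The method of raising weights in Section~\ref{S:free} is due to Mikhalev and Zolotykh~\cite{MZ}.

\section{Module coalgebras and splittings}\label{S:split}

The field $\field$ is algebraically closed of characteristic $0$. For a Lie algebra $L$ we write $U=U(L)$, and $I$ for the augmentation ideal. Tensor products over $\field$ carry the diagonal action, so the product of a free module with any module is free. A \emph{cocycle} is a $1$-cocycle $L\to U$, or equivalently a module map $I\to U$; we extend it by $1\mapsto0$. It is \emph{inner} if it has the form $x\mapsto xu$.

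If $L$ is free, then so are its subalgebras (Shirshov--Witt), and submodules of free left or right $U$-modules are free, of well-defined rank~\cite{Co}. In this case the kernel of any map into a free module is a direct summand, and the kernel of a map between finitely presented modules is finitely generated.

Let $M$ be a cocommutative $U$-module coalgebra. It is the direct sum of its irreducible components~\cite{Sw}. Each is a submodule and has a unique group-like element $g$. If $L_g$ is the stabilizer of $g$, then the orbit $Ug\cong U/UL_g$ is the symmetric coalgebra on $L/L_g$. Hence its primitive elements are the $xg$ with $x\in L$, and any element of $M$ whose reduced coproduct at $g$ lies in $Ug\otimes Ug$ is congruent modulo $Ug$ to a primitive one.

A \emph{Hopf module} over $M$ is a module $X$ with a $U$-linear coaction $\rho:X\to X\otimes M$. We use Takeuchi's theorem~\cite[Theorem 1]{Ta}: if $M=Ug$, then
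\begin{equation}\label{E:Tak}
X\cong U\otimes_{U(L_g)}X^{\co},\qquad\text{where }X^{\co}=\{x\mid\rho(x)=x\otimes g\}.
\end{equation}
The antipode $S$ transfers this to right modules.

\begin{defi}
A \emph{cone} is a module $M$ with a surjective module map $\epsilon:M\to\field$ whose kernel $\ov M$ is free. It has a class $[M]\in H^1(L,\ov M)$. A \emph{tree} is a cone which is a cocommutative module coalgebra with counit $\epsilon$. A tree is \emph{elementary} if it has the form $E=\field1\oplus U\zeta$, with $\ov E=U\zeta$ free on $\zeta$, $1$ group-like, and
\begin{equation}\label{E:elem}
\Delta\zeta=\zeta\otimes1+1\otimes\zeta+c\,\zeta\otimes\zeta,\qquad c\in\{0,1\}.
\end{equation}
Its cocycle $d$ is defined by $x\cdot1=d(x)\zeta$.
\end{defi}

Morphisms of cones commute with $\epsilon$. The tensor product of two cones is a cone.

\begin{defi}
Let $A$ be a Lie algebra and $T$ an $A$-module containing the adjoint module $A$. Let $A\langle T\rangle$ be the Lie algebra generated by the space $T$, subject to $[a,x]=a\cdot x$ for $a\in A$ and $x\in T$. It is a \emph{linear extension} of $A$ if $T/A$ is isomorphic to a nonzero left ideal of $U(A)$. A Lie algebra \emph{splits} if it is a linear extension, or a free product of two nonzero Lie algebras.
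\end{defi}

For instance, $\field$ is a linear extension of $0$.

\begin{prop}\label{P:split}
Let $E$ be an elementary tree and $A$ the stabilizer of $1$.
\begin{enumerate}
\item If $c=1$, then $L=A*B$, where $B$ is the stabilizer of $1+\zeta$.
\item If $c=0$, let $T=\{x\in L\mid d(x)\in U(A)\}$. Then $L=A\langle T\rangle$, and $d$ identifies $T/A$ with a left ideal of $U(A)$.
\end{enumerate}
In particular, $L$ splits if $[E]\neq0$.
\end{prop}

\begin{proof}
The formula $\partial x=\sum d(x)_{(1)}\otimes S(d(x)_{(2)})$, for $x\in L$, defines a derivation $\partial:U\to U\otimes U$ for the outer bimodule structure. It vanishes on $U(A)$.

(1) The element $g=1+\zeta$ is group-like, so $E=U1\oplus Ug$. For $u\in I$ write $u1=u'(1-g)$. Then $u'\in UB$ and $u-u'\in UA$. Also $UA\cap UB$ kills $\zeta$. Thus $I=UA\oplus UB$, and $A$ and $B$ generate $L$.

We have $\partial u=1\otimes u-u\otimes1$ for $u\in U(B)$. Consider products $a_1\cdots a_n$ whose factors are taken alternately from bases of the augmentation ideals of $A$ and $B$. The component of $\partial(a_1\cdots a_n)$ in $I\otimes I$ is $\sum_{0<i<n}\pm a_1\cdots a_i\otimes a_{i+1}\cdots a_n$. Looking at the terms with $i=1$, we see by induction on $n$ that these products are linearly independent. So $L=A*B$.

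(2) The coaction $\sigma(u\zeta)=\sum u_{(1)}\zeta\otimes u_{(2)}1$ makes $U\zeta$ a Hopf module over $U1$, with coinvariants $U(A)\zeta$. On $U\zeta$ we have $\Delta=\sigma+\sigma^{\mathrm{op}}$. For $m\in X:=I1$, it follows that $\sigma(m)=\Delta m-\sigma^{\mathrm{op}}(m)$ has its first factors in $U1$. So $X$ is a Hopf submodule. By~\eqref{E:Tak} it is generated by $J=X\cap U(A)\zeta$. The elements of $J$ are primitive, so $J=T1\cong T/A$. Hence $I=UT$, and $T$ generates $L$.

Filter $U(A\langle T\rangle)$ by the number of factors from $T$. The $n$th layer is a quotient of the $n$th tensor power, over $U(A)$, of the bimodule $J\otimes U(A)$. Map to $U$ and apply $\partial$ to the last tensor factor $n$ times. This kills the lower layers. On the $n$th it is the $n$th tensor power of the embedding $J\otimes U(A)\to U(A)\otimes U(A)$ given by $\partial$. That power is injective, as both bimodules are free on either side. Hence $L=A\langle T\rangle$.

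Finally, if $[E]\neq0$ then no group-like element is fixed by $L$, so the decomposition is nontrivial.
\end{proof}

\emph{Weights}. Suppose $L$ is filtered by finite dimensional subspaces in positive integer degrees, and extend the filtration to $U$. Let $M$ be a tree with $\ov M$ finitely generated. Suppose $M$ is filtered in degrees $\ge0$, compatibly with the action and the coproduct, and fix a group-like $g$ of degree $0$. The \emph{weight} of $\varphi\in\Hom_U(\ov M,U)$ is $\sup_m(\deg\varphi(m)-\deg m)$. Put $\varphi(g)=0$ and $d_\varphi(u)=\varphi(ug)$, and define
\[
\{\varphi,\psi\}=(\varphi\otimes\psi)\Delta-(\id\otimes d_\psi)\Delta\varphi-(d_\varphi\otimes\id)\Delta\psi\ :\ \ov M\longrightarrow U\otimes U .
\]
This map is $U$-linear: when a Lie element is moved out, the extra terms cancel. Its \emph{components} are its coordinates in the basis $1\otimes u$ of $U\otimes U$, where $u$ runs over the monomials in a basis of $L$ adapted to the filtration. Call $\varphi$ \emph{elementary} if $\{\varphi,\varphi\}=c\,\Delta\varphi$ with $c\in\{0,1\}$. This says that $m\mapsto\epsilon(m)1+\varphi(m)\zeta$ is a morphism to an elementary tree with cocycle $d_\varphi$.

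\begin{lem}\label{L:weight}
Let $\cK\subseteq\Hom_U(\ov M,U)$ be a subspace containing the components of the brackets of its elements. If $\cK$ has a nonzero element of weight $\le0$, then it has a nonzero elementary element of least weight.
\end{lem}

\begin{proof}
The least weight $\mu$ exists since $\ov M$ is finitely generated. If $\varphi$ and $\psi$ have weight $\mu$, the component of $\{\varphi,\psi\}$ along $1\otimes u$ has weight at most $2\mu-\deg u$. If $\mu<0$, all components vanish. If $\mu=0$, only the one along $1\otimes1$ survives. It defines a product on the finite dimensional space of elements of weight $\le0$. A quadratic self-map of such a space sends some nonzero $\varphi$ to a multiple of itself, and we rescale $\varphi$.
\end{proof}

\section{The trees of a free Lie algebra}\label{S:free}

We show that every nontrivial finitely generated tree for a free Lie algebra maps to an elementary one. The case $m=0$ of the next lemma is essentially the primitivity criterion of Mikhalev and Zolotykh~\cite{MZ}.

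\begin{lem}\label{L:MZ}
Let $F=P_0*P_1*\dots*P_m*\langle z_1,\dots,z_q\rangle$, with all factors free and finitely generated. Let $\cK$ consist of the cocycles that vanish on $P_0$ and are inner on each of $P_1,\dots,P_m$. Suppose $w_1,\dots,w_k\in F$ are such that the map $\cK\to U^k$, $e\mapsto(e(w_i))$, is onto. Then the $w_i$, together with bases of the $P_b$, extend to a basis of $F$.
\end{lem}

\begin{proof}
The right module $\cK$ is free. A basis is given by the cocycles dual to the $z_j$, and the cocycles which are the inclusion on one $P_b$, $b\geq1$, and zero on the other factors. Suppose that, for some choice of the $z_j$, the $w_i$ do not involve some $z_j$ or some $P_b$ with $b\ge1$. Then we drop that factor and use induction. So assume this never happens.

Fix bases of the $P_b$ and a bound $K$ for the degrees of the $w_i$. Give the basis of $P_0$ weight $1$. Consider all choices of the $z_j$, and of a weight $\ge1$ for each $z_j$ and for each $P_b$ with $b\geq1$, such that every $w_i$ has weighted degree $\le K$. All weights are then at most $K$. The constraints depend only on which multidegrees occur in the $w_i$, and there are finitely many possibilities. So the sum of the weights attains a maximum, at rational weights. Grade $F$ accordingly, and let $\ov w_i$ be the component of $w_i$ of degree $K$.

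We claim that $\cK'=\{e\in\cK\mid e(\ov w_i)=0\text{ for all }i\}$ is zero. It is a graded direct summand of $\cK$, whose basis has weights $\le0$. If $\cK'\neq0$, it therefore has a nonzero element of weight $\le0$. Regard cocycles as functionals on the tree $U$. Vanishing on an element, and being inner on a subalgebra, are properties inherited by components of brackets. After clearing denominators, Lemma~\ref{L:weight} gives an elementary $e\neq0$ in $\cK'$, which is homogeneous by minimality. On each $P_b$ it is multiplication by a scalar, and that scalar is $0$ or $-c$.

By Proposition~\ref{P:split}, $F=F'*F''$ with graded factors and $F''\neq0$. Here $F'$ contains $P_0$ and the $\ov w_i$, and each $P_b$ lies in one factor. Extend the bases of the $P_b$ to homogeneous bases of the factors. Then raise the weights in $F''$ slightly. The $w_i$ still have degree $\le K$, which contradicts maximality. This proves the claim.

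Consequently the leading term of $(e(w_i))$ is obtained by evaluating the leading term of $e$ on the $\ov w_i$. So each unit vector of $U^k$ has the form $(e(\ov w_i))$ with $e\in\cK$. Applying the counit, the parts of the $\ov w_i$ that are linear in the $z_j$ are independent. Thus the $\ov w_i$ and the bases of the $P_b$ extend to a homogeneous basis. It remains a basis when $\ov w_i$ is replaced by $w_i$.
\end{proof}

\begin{prop}\label{P:free}
Let $M$ be a tree for a finitely generated free Lie algebra $F$, with $\ov M$ nonzero and finitely generated. There is a morphism from $M$ to an elementary tree which is nonzero on $\ov M$ and sends some group-like element to $1$.
\end{prop}

\begin{proof}
The stabilizer $P$ of a group-like $g$ is a finitely generated free factor of $F$. Indeed, $I/UP$ embeds in $\ov M$, so $UP$ is a direct summand of $I$, and Lemma~\ref{L:MZ} applies to a basis of $P$.

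\emph{Step 1: enlarging $F$ until $M$ is a sum of orbits.} Let $M^\circ$ be the sum of the orbits of the group-like elements, and $C$ a finite dimensional subcoalgebra generating $M$. Suppose $C\not\subseteq M^\circ$. The coradical filtration of $C$ then gives an element of $C$ which is congruent, modulo some orbit $Ug$, to a primitive $\zeta\notin Ug$. Let $P$ be the stabilizer of $g$. The quotient $(Ug+U\zeta)/Ug$ is a finitely presented Hopf module over $Ug$, generated by the coinvariant $\zeta$. By~\eqref{E:Tak}, the annihilator of $\zeta$ in this quotient is freely generated by finitely many $p_i\in U(P)$. Each $p_i\zeta$ is primitive, say $p_i\zeta=x_ig$ with $x_i\in F$.

In $F*\langle z\rangle$ let $r_i=p_i\cdot z-x_i$, using the adjoint action. The independent elements $(-x_i,p_i)$ of $(I/UP)\oplus U$ generate the kernel of the map onto $Ig+U\zeta\subseteq\ov M$. So they form a basis of a direct summand. By Lemma~\ref{L:MZ} with $P_0=P$, the Lie algebra $\wt F=(F*\langle z\rangle)/(r_i)$ is free and has $P$ as a free factor.

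The $p_i$ stay independent over $\wt U=U(\wt F)$, which is free over $U(P)$. Hence $\wt U\otimes_UI\to\wt I$ is injective, with cokernel $\wt U/\sum\wt Up_i$. The injectivity means that $\Tor_1^U(\wt U,\field)=0$, so the kernel of $F\to\wt F$ is perfect. Being free, it is zero.

The primitive element $\xi=z\otimes g-1\otimes\zeta$ of $\wt U\otimes_UM$ is killed by the $p_i$. So $\wt U\xi$ is a coideal, and a complement to $\wt U\otimes_U\ov M$ in the kernel of the counit. Therefore $\wt M=(\wt U\otimes_UM)/\wt U\xi$ is a tree for $\wt F$. It contains $M$, and the kernel of its counit is $\wt U\otimes_U\ov M$. Since $\zeta\in\wt Ug$, the dimension of $C/(C\cap M^\circ)$ has dropped. After finitely many such steps we reach $\wt F\supseteq F$ and $\wt M=\bigoplus_{b=0}^m\wt Ug_b$. Let $P_b$ be the stabilizer of $g_b$ in $\wt F$.

\emph{Step 2: $P_0*\dots*P_m$ is a free factor of $\wt F$.} Suppose $\wt F=P_0*\dots*P_{a-1}*\langle z_j\rangle$. The kernel $Y$ of $\epsilon$ on $\bigoplus_{b<a}\wt Ug_b$ is then free on the $g_b-g_0$ with $0<b<a$ and the $z_jg_0$. Let $w_i$ be a basis of $P_a$. The kernel of $\epsilon$ on $\bigoplus_{b\le a}\wt Ug_b$ is free. It is also the quotient of $Y\oplus\wt U(g_a-g_0)$ by the independent relations $w_ig_0+w_i(g_a-g_0)$, so these span a direct summand. Hence every vector in $\wt U^k$ is the value on the $w_i$ of a cocycle $x\mapsto\lambda(xg_0)+xu$, with $\lambda:Y\to\wt U$. Such cocycles are inner on $P_0,\dots,P_{a-1}$. Lemma~\ref{L:MZ} completes the induction.

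\emph{Step 3.} Grade $\wt F$ by a basis adapted to Step 2, and grade $\wt M$ with the $g_b$ in degree $0$. The kernel of the counit is free on elements of degree $\geq0$. So it has a nonzero functional $\wt\varphi$ of weight $\le0$. Give $F$ and $M$ the induced filtrations. By the Poincar\'e--Birkhoff--Witt theorem, $\wt U=\bigoplus Uu_\alpha$ compatibly with the filtrations. The coordinates of $\wt\varphi|_{\ov M}$ along the $u_\alpha$ have weight $\le0$ and are not all zero. Now apply Lemma~\ref{L:weight}.
\end{proof}

\section{Products of cohomology classes}\label{S:products}

In this section $N\neq0$ is a free Lie algebra of any rank, $R=U(N)$, and $\omega$ is the right $R$-module $H^1(N,R)=\Ext^1_R(\field,R)$.

\emph{Lattices}. A cone $M$ gives an exact sequence
\[
\Hom(\ov M,R)\longrightarrow\omega\longrightarrow\Ext^1(M,R)\longrightarrow0.
\]
The image of the first map is the \emph{support} of $M$. Fiber product over $\field$ adds supports. Call $M$ \emph{reduced} if it is finitely presented and $\Hom(M,R)=0$. A \emph{lattice} is the support $\cA$ of a reduced cone. Then $\omega/\cA$ is nonzero and finitely presented, and it has no nonzero map to $R$.

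For reduced $M$ and free $X$ we have $\Hom(M,X)=0$ and $\Ext^1(M,X)=(\omega/\supp M)\otimes_RX$. So for any cone $M'$, the image of $\supp M'$ in $\omega/\supp M$ is finitely generated. Moreover, a morphism $M\to M'$ exists if and only if $\supp M'\subseteq\supp M$, and it is unique. If the supports are equal, the morphism is injective. Indeed, its kernel $K$ is free and $\Ext^1(M/K,R)=\Ext^1(M,R)$, which forces $\Hom(K,R)=0$.

Thus a lattice $\cA$ determines its reduced cone $M_\cA$. Let $\cO(\cA)$ be the linear dual of $M_\cA$. We pull back functions along morphisms without comment. By the injectivity just proved,
\begin{equation}\label{E:sum}
\cO(\cA+\cB)=\cO(\cA)+\cO(\cB)\qquad\text{if }\cA+\cB\ne\omega.
\end{equation}

A finitely presented cone with support $\neq\omega$ is the direct sum of a reduced cone and a free module. Hence a proper submodule which is finitely generated modulo a lattice is a lattice.

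For a finitely generated subalgebra $A\neq0$, let $\Omega(A)$ consist of the classes that restrict to zero on $A$. It is a lattice. Its cone is $R/E_A$, where $E_A$ is the smallest direct summand of the augmentation ideal containing $A$. Every lattice contains some $\Omega(A)$, since a finite presentation involves only finitely many generators of $N$. Submodules containing a lattice are called \emph{open}.

\medskip
\emph{Products}. Let $M=M_\cA$ and $v\in\omega$. Tensoring the extension $v$ with $M$ gives a class
\[
\mu(v)\in\Ext^1(M,R\otimes M)=(\omega/\cA)\otimes M ,
\]
and $\mu$ is a map of right modules. For $f\in\cO(\cA)$ set $f\cdot v=(\id\otimes f)\mu(v)$. These classes span a finite dimensional space, and $\epsilon\cdot v=v$. Let $\cA v$ be the submodule generated by $\cA$ and the $f\cdot v$.

The sequence $0\to\ov{M'}\otimes M\to M'\otimes M\to M\to0$ shows that
\[
\cA\cB:=\sum_{v\in\cB}\cA v=\supp(M_\cA\otimes M_\cB).
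\]
So $\cA\cB=\cB\cA$ contains $\cA$ and $\cB$, and it is a lattice unless it equals $\omega$. Tensoring twice gives
\begin{equation}\label{E:assoc}
f\cdot(f'\cdot v)\equiv(f\otimes f')\cdot v\equiv f'\cdot(f\cdot v)\pmod{\cA\cB}.
\end{equation}
Since $M_{\cA\cB}$ embeds in $M_\cA\otimes M_\cB$, it follows that $\cA(\cB v)=(\cA\cB)v$. We extend these products to open submodules by taking unions. If $\cA\subseteq\cD$, then $\mu$ induces a module map
\begin{equation}\label{E:pairing}
\cD\longrightarrow(\omega/\cD)\otimes\ov M_\cA,\qquad\text{with kernel }\{v\in\cD\mid\cA v\subseteq\cD\}.
\end{equation}
The target of this map is free.

Call $\cA$ \emph{multiplicative} if $\cA\cA=\cA$. For example $\Omega(A)$ is multiplicative, because its cone has a point fixed by $A$. For a multiplicative lattice, the unique morphism $M_\cA\to M_\cA\otimes M_\cA$ makes $M_\cA$ a tree. If in addition $\cA\cD=\cD$, then $\mu$ makes $\omega/\cD$ a Hopf module over $M_\cA$, and thus a locally finite module over the commutative algebra $\cO(\cA)$.

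\medskip
\emph{Derivations}. Let $D$ be a derivation of $N$. It acts on cocycles by $e\mapsto De-eD$, hence on $\omega$ by an operator $\nabla$ with $\nabla(vu)=(\nabla v)u+v\,Du$.

\begin{lem}\label{L:Leibniz}
Let $\cA$ be a lattice with $\cA'=\cA+\nabla\cA\neq\omega$. Then $\cA'$ is a lattice, and there is a linear map $\delta:\cO(\cA)\to\cO(\cA')$ such that $\cO(\cA')=\cO(\cA)+\delta\cO(\cA)$ and
\[
\nabla(f\cdot v)\equiv f\cdot\nabla v+\delta f\cdot v\pmod{\cA'}.
\]
In particular, $\nabla(\cA v)\subseteq\cA(\nabla v)+\cA'v$ and $\cA(\nabla v)\subseteq\nabla(\cA v)+\cA'v$.
\end{lem}

\begin{proof}
Extend scalars to $\field[\eta]$, with $\eta^2=0$, and transport $M=M_\cA$ by the automorphism $\id+\eta D$. The resulting cone has class $[M]+\eta\nabla[M]$. Its subspace $M\oplus\eta\ov M$ is a cone over $\field$ with support $\cA'$. So $\cA'$ is a lattice, and $M_{\cA'}$ embeds in this cone by a map $\pi+\eta D'$. Put $\delta f=fD'$. The construction of $f\cdot v$ is natural for automorphisms. Therefore, modulo $\cA'$,
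\[
(\id+\eta\nabla)(f\cdot v)\equiv(f+\eta\,\delta f)\cdot(v+\eta\nabla v).\qedhere
\]
\end{proof}

\emph{Finiteness}. A module is \emph{locally free} if its finitely generated submodules are free. It has \emph{rank} $\le\rho$ if every finite subset lies in a free submodule of rank $\le\rho$. Locally free modules are closed under submodules and extensions. They are also closed under direct limits, which preserve a bound on the rank. Rank is additive in short exact sequences of such modules, and only $0$ has rank $0$. All of this follows because surjections onto free modules split. For the same reason, if $\cA$ is a lattice and $\cD$ is open with $(\cA+\cD)/\cD$ locally free, then $\cA\cap\cD$ is a lattice.

An open submodule is \emph{good} if each of its finite subsets lies in a multiplicative lattice contained in it.

\begin{lem}\label{L:good}
Let $\cD\subseteq\cK\neq\omega$, with $\cD$ good, $\cK$ multiplicative, and $\cK/\cD$ locally free of finite rank $\rho$. Then $\cK$ is good.
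\end{lem}

\begin{proof}
A finite subset of $\cK$ lies in a lattice $\cA_0\subseteq\cK$ whose image in $\cK/\cD$ is contained in no free submodule of rank $<\rho$. Choose a lattice $\cA_1\subseteq\cK$ which contains $\cA_0\cA_0$ and whose image has rank $\rho$. Choose a multiplicative lattice $\cT\subseteq\cD$ containing $\cA_1\cap\cD$. By the choice of $\cA_0$, any map from $\cA_1$ to a free module which kills $\cA_0$ and $\cA_1\cap\cD$ is zero.

Let $\cA=\cT\cA_1$, and apply this to the maps~\eqref{E:pairing} on $\cA$. The map for $\cA_0$ gives $\cA_0\cA_1\subseteq\cA$. The map for $\cA_1$ then gives $\cA_1\cA_1\subseteq\cA$. Hence $\cA\cA=\cA$.
\end{proof}

We need one more fact. A \emph{Zinbiel algebra} satisfies
\[
a\succ(b\succ c)=(a\succ b+b\succ a)\succ c,
\]
and every finite dimensional Zinbiel algebra is nilpotent~\cite{DT,To}.

\begin{lem}\label{L:Zinbiel}
Let $B\neq0$ be a finite dimensional commutative algebra and $\delta:B\to X$ a surjective derivation into a $B$-module. Then $X$ is not faithful.
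\end{lem}

\begin{proof}
Derivations kill idempotents, so we may assume $B$ is local, with maximal ideal $\fm$. Let $\mathfrak c$ be the maximal ideal of the subalgebra $\ker\delta$. Then $\delta(\mathfrak cB)=\mathfrak cX$, and $\delta$ induces a bijection $\fm/\mathfrak cB\to X/\mathfrak cX$. The rule $\delta(a\succ b)=a\,\delta b$ makes $\fm/\mathfrak cB$ a Zinbiel algebra. By nilpotency there are subspaces
\[
B=\fm_0\supseteq\fm_1=\fm\supseteq\dots\supseteq\fm_n=\mathfrak cB
\]
with $\fm_iX\subseteq\delta\fm_{i+1}$ for $i<n$. Take $\kappa\neq0$ in $\ker\delta$ with $\kappa\mathfrak c=0$, and let $i$ be maximal with $\kappa\fm_i\neq0$. Then $\kappa\fm_iX\subseteq\delta(\kappa\fm_{i+1})=0$.
\end{proof}

\section{Free-by-cyclic Lie algebras}\label{S:cyclic}

From now on $L=N\oplus\field t$ is finitely generated, $N\neq0$ is a free ideal, and $D=\operatorname{ad}t$. Thus $U=R[t;D]$. The following argument is taken from Jaikin-Zapirain and Linton~\cite{JL}.

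\begin{lem}\label{L:coherent}
The ring $U$ is coherent. It embeds in a division ring $\DD$ with $\Tor_2^U(\DD,-)=0$.
\end{lem}

\begin{proof}
The derivation $D$ extends to the universal field of fractions $\DD_0$ of $R$~\cite{Co}. Let $\DD$ be the Ore field of fractions of $\DD_0[t;D]=\DD_0\otimes_RU$. Since $R$ is hereditary, $\Tor_2^U(\DD,-)=0$ and $U$ has global dimension at most $2$. So the kernel $K$ of a map $U^n\to U^m$ is projective, and $\DD\otimes_UK$ embeds in $\DD^n$. Realize $K$ as a summand of a free module. It then lies in a finitely generated free summand, so it is finitely generated.
\end{proof}

Choose a finite nonempty set $W$ of nonzero elements of $N$ which together with $t$ generates $L$. Let $A_j$ be generated by $W,DW,\dots,D^jW$, and put $\Omega_j=\Omega(A_j)$. A class in $\Omega_j$ has a unique representative vanishing on $A_j$. So $\Omega_j/\Omega_{j+1}$ is free of finite rank, being dual to $E_{A_{j+1}}/E_{A_j}$.

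\begin{lem}\label{L:deep}
There is $j_0$ such that $\nabla:\Omega_{j+1}\to\Omega_j$ is bijective for all $j\ge j_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:coherent} the relation module of $L$ is finitely generated. So the relation module of $N$, for the generators $D^iW$, is generated by the derivatives of finitely many relations $r$. Let $j_0$ bound the orders $i$ that occur in them.

Let $f$ be a cocycle vanishing on $A_j$. The equation $\nabla e=f$ forces $e(Dy)=De(y)-f(y)$. With $e(W)=0$, this defines $e$ uniquely on the free Lie algebra on the $D^iW$, and $e$ vanishes for $i\le j+1$. It kills each $r$, and hence each derivative of $r$. So it is a cocycle on $N$.
\end{proof}

A \emph{chain} is a sequence $(v_j)_{j\ge0}$ in $\omega$ with $\nabla v_0=0$ and $\nabla v_{j+1}=v_j$, which \emph{tends to $0$}: each $\Omega_i$ contains almost all its terms. Given a cocycle $d$ on $L$, write $d|_N=\sum e_jt^j$ and $d(t)=\sum u_jt^j$, with coefficients in $R$. The cocycle condition for the pairs $(t,x)$ reads
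\[
(\nabla e_j)(x)+e_{j-1}(x)=xu_j\qquad(x\in N).
\]
Hence $d\mapsto((-1)^j[e_j])_j$ identifies $H^1(L,U)$ with the space of chains. If $d$ is multiplied on the right by $u\in R$, then $v_j$ is replaced by $v_ju$ plus an $R$-combination of later terms.

Let $r$ be the rank of $\Omega_{j_0}/\Omega_{j_0+1}$.

\begin{defi}
A pair of submodules $\Phi_{-1}\subseteq\Phi_0$ of $\omega$, containing $\Omega_{j_0+1}$, is \emph{admissible} if the following hold.
\begin{enumerate}
\item $\Phi_{-1}$ is good, $\Phi_{-1}\Phi_0=\Phi_0$, and $\Phi_0\subseteq\Phi_1:=\nabla\Phi_{-1}$.
\item $\nabla$ is injective on $\Phi_{-1}$, and the successive preimages in $\Phi_{-1}$ of any element of $\Phi_{-1}$ tend to $0$.
\item $\Phi_0/\Phi_{-1}$ and $\Phi_1/\Phi_0$ are locally free, and their ranks add up to at most $r$.
\end{enumerate}
\end{defi}

The pair $(\Omega_{j_0+1},\Omega_{j_0+1})$ is admissible, and so is the union of a totally ordered family of admissible pairs. \emph{Fix a maximal admissible pair, and assume $H^1(L,U)\neq0$.}

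The first nonzero term of a nonzero chain lies in $\ker\nabla$, so $\Phi_{-1}\neq\omega$. Then also $\Phi_0\neq\omega$, since $\omega/\Phi_{-1}$ is finitely generated and has no nonzero map to $R$.

Extend the pair to an increasing filtration by open submodules. For $i\ge0$ put $\Phi_{i+2}=\nabla\Phi_i$. For $i\le0$ let $\Phi_{i-2}$ be the preimage of $\Phi_i$ in $\Phi_{-1}$. For $i\le1$, the operator $\nabla$ induces an isomorphism of modules $\Phi_{i-2}/\Phi_{i-3}\cong\Phi_i/\Phi_{i-1}$. We have
\begin{equation}\label{E:rules}
\Phi_{-i}\Phi_{-i}=\Phi_{-i}\quad(i\ge1),\qquad\Phi_{-i-1}\Phi_i=\Phi_i\quad(i\ge0).
\end{equation}
These follow by induction from Lemma~\ref{L:Leibniz}, which gives
\begin{align*}
\nabla(\Phi_{-i}\Phi_{-i})&\subseteq\Phi_{2-i}\Phi_{-i}\subseteq\Phi_{2-i}&&(i\ge2),\\
\Phi_{-i-1}\Phi_i&\subseteq\nabla(\Phi_{-i-1}\Phi_{i-2})+\Phi_{1-i}\Phi_{i-2}\subseteq\Phi_i&&(i\ge1).
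\end{align*}
Intersecting with multiplicative lattices in $\Phi_{-1}$ shows that $\Phi_{-i}$ is good for every $i\geq1$. For $i\ge0$ define
\[
\cK_i=\{v\in\Phi_i\mid\Phi_{-i}v\subseteq\Phi_i\}.
\]
This submodule contains $\Phi_{i-1}$, by~\eqref{E:rules}.

\begin{lem}\label{L:moves}
The modules $\Phi_0/\cK_0$ and $\Phi_1/\cK_1$ are free of finite rank, $\cK_0$ is good, and $\cK_1=\Phi_0$. If $\nabla$ is injective on $\cK_0$, then $\cK_0=\Phi_{-1}$.
\end{lem}

\begin{proof}
Let $i\in\{0,1\}$. For a lattice $\cA\subseteq\Phi_{-i}$, the map~\eqref{E:pairing} on $\Phi_i$ factors through $\Phi_i/\Phi_{i-1}$. Its image is therefore free of rank $\le r$. As $\cA$ grows these ranks increase, so the kernels stabilize, necessarily at $\cK_i$. This proves the first assertion. Associativity gives $\cK_0\cK_0=\cK_0$ and $\Phi_{-1}\cK_1=\cK_1$. By Lemma~\ref{L:good}, $\cK_0$ is good.

By additivity of rank, $(\Phi_{-1},\cK_1)$ is admissible, so $\cK_1=\Phi_0$. If $\nabla$ is injective on $\cK_0$, then $\nabla\cK_0/\Phi_0\cong\cK_0/\Phi_{-2}$. This is an extension of $\cK_0/\Phi_{-1}$ by $\Phi_{-1}/\Phi_{-2}\cong\Phi_1/\Phi_0$. Also $\cK_0\subseteq\nabla\Phi_{-1}$. So $(\cK_0,\Phi_0)$ is admissible, and $\cK_0=\Phi_{-1}$.
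\end{proof}

The next result is the heart of the proof.

\begin{prop}\label{P:key}
The operator $\nabla$ is not injective on $\cK_0$.
\end{prop}

\begin{proof}
Suppose it is. By Lemma~\ref{L:moves}, $\cK_i=\Phi_{i-1}$ for $i=0,1$, and $\Phi_i/\Phi_{i-1}$ is finitely generated for $i\le1$. We prove the following for every $i\geq0$.
\begin{equation}\label{E:claim}
\text{If }v\in\Phi_i\text{ and }\nabla v\in\cK_{i+2},\text{ then }v\in\Phi_{i-1}.
\end{equation}
This statement implies $\cK_{i+2}=\Phi_{i+1}$. So by induction we may assume $\cK_i=\Phi_{i-1}$ and $\cK_{i+1}=\Phi_i$.

Let $V=\Phi_i/\Phi_{i-1}$ and $V'=\omega/\Phi_{i+1}$. For each lattice $\cB\subseteq\Phi_{-i}$, the elements of $\cO(\cB)$ define maps $V\to V'$. \emph{These maps have no common kernel.} Indeed, suppose $v\in\Phi_i$ and $\Phi_{-i}v\subseteq\Phi_{i+1}$. Since $\Phi_{-i}v$ is stable under $\Phi_{-i-1}$, it lies in $\cK_{i+1}=\Phi_i$. Hence $v\in\cK_i=\Phi_{i-1}$.

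Choose a multiplicative lattice $\cA\subseteq\Phi_{-i-2}$ with $\nabla\cA+\Phi_{-i-2}=\Phi_{-i}$. The algebra $B=\cO(\cA)$ acts on $V$ and $V'$, and it preserves $\cK_{i+2}/\Phi_{i+1}\subseteq\nabla V$. Suppose~\eqref{E:claim} fails. Then there is $v\neq0$ in $V$ such that $x=\nabla v\in V'$ is either zero or a common eigenvector of $B$.

Let $X\subseteq V'$ be the space of all $h\cdot v$, with $h\in\cO(\cB)$ and $\cB\subseteq\Phi_{-i}$. It is a $B$-module by~\eqref{E:assoc}. Define
\[
\theta:B\to X,\qquad\theta(f)=\delta f\cdot v=\nabla(f\cdot v)-f\cdot x .
\]
Apply Lemma~\ref{L:Leibniz} twice and use~\eqref{E:assoc}; this shows that $\theta$ is a derivation. It is surjective. Indeed, by~\eqref{E:sum} and Lemma~\ref{L:Leibniz}, each $h$ is the sum of some $\delta f$ and of functions attached to lattices in $\Phi_{-i-2}$. The latter send $v$ into $\Phi_i$, hence to $0$ in $V'$.

Let $\mathfrak a\subsetneq B$ be the annihilator of $v$, an ideal of finite codimension. We have $f\cdot(h\cdot v)=h\cdot(f\cdot v)$, and the maps $h$ have no common kernel. So $\mathfrak a$ is also the annihilator of $X$. If $f\in\mathfrak a$, then $f\cdot x=-\theta(f)\in X$, so $f^2\cdot x=0$. By the choice of $x$ this gives $f\cdot x=0$, that is, $\theta(f)=0$. Thus $\theta$ is a surjective derivation from $B/\mathfrak a$ to a faithful module. This contradicts Lemma~\ref{L:Zinbiel}, and proves~\eqref{E:claim}.

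By~\eqref{E:claim}, $\ker\nabla$ meets $\bigcup\Phi_i$ only inside $\Phi_{-1}$, hence only in $0$. But the first nonzero term of a nonzero chain is an iterated image under $\nabla$ of an element of $\Omega_{j_0+1}$. This is a contradiction.
\end{proof}

\section{The splitting theorem}\label{S:main}

We keep the maximal pair of Section~\ref{S:cyclic}. Our aim is to turn the class found in Proposition~\ref{P:key} into a tree for a finitely generated subalgebra of $N$. Let
\[
\Psi=\{v\in\cK_0\mid\nabla v\in\Phi_0\},\qquad V=\Phi_0/\Phi_{-2}.
\]
The module $V$ is locally free of finite rank. Since $\nabla:\Phi_{-2}\to\Phi_0$ is bijective, $\Psi=\Phi_{-2}\oplus(\cK_0\cap\ker\nabla)$ as a vector space. So $\Psi/\Phi_{-2}\neq0$. By admissibility, each of its elements is the class of $v_0$ for a unique chain with $v_0\in\cK_0$ and $v_j\in\Phi_{-2}$ for $j\ge1$.

The submodule $\Psi$ is good. Indeed, a finite subset lies in a multiplicative lattice $\cA\subseteq\cK_0$. Its image under $\nabla$ lies in a lattice $\cD\subseteq\Phi_0$ with $\cA\cD=\cD$. The kernel of $\nabla:\cA\to\omega/\cD$ is a lattice, and it is multiplicative by Lemma~\ref{L:Leibniz}.

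For a multiplicative lattice $\cT\subseteq\Phi_{-2}$, both $V$ and $\Psi/\Phi_{-2}$ are Hopf modules over $M_\cT$. Given a group-like $g\in M_\cT$, let $V_g$ be the preimage of $V\otimes Rg$ under the coaction. Then $V/V_g$ is locally free, as it embeds in $V\otimes(M_\cT/Rg)$. The stabilizer $N_g$ is finitely generated, and $RN_g$ is a direct summand of the augmentation ideal.

\begin{lem}\label{L:form}
There are a multiplicative lattice $\cA\subseteq\Psi$ and a group-like $g\in M_\cT$, where $\cT=\cA\cap\Phi_{-2}$, with the following properties. The module $\cA/\cT$ is nonzero and contained in $V_g$. The chain of each of its elements has $v_j\in\cT$ for $j\ge1$.
\end{lem}

\begin{proof}
For each $\cT$, some $V_g$ meets $\Psi/\Phi_{-2}$ nontrivially, because $\cO(\cT)$ has a common eigenvector there. Among such pairs $(\cT,g)$, choose one minimizing the sum of the ranks of $V_g$ and $RN_g$.

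Suppose $\cT$ is enlarged. A common eigenvector in $V_g\cap(\Psi/\Phi_{-2})$ gives a group-like $g'$ over $g$ of the same kind, with $V_{g'}\subseteq V_g$ and $N_{g'}\subseteq N_g$. By minimality both inclusions are equalities. So we may enlarge $\cT$ freely, without changing $V_g$ or its coaction.

Take a multiplicative lattice $\cA$ with $\cT\subseteq\cA\subseteq\Psi$ whose image in $V$ meets $V_g$ nontrivially. Enlarge $\cT$ to $\cA\cap\Phi_{-2}$. Since $\cA/\cT$ is free of finite rank, $M=M_\cA$ is an extension
\begin{equation}\label{E:ext}
0\longrightarrow P\longrightarrow M\overset{\pi}{\longrightarrow}M_\cT\longrightarrow0,\qquad\Hom(P,R)=\cA/\cT,
\end{equation}
with $P$ free. The map $\rho=(\id\otimes\pi)\Delta$ makes $P$ a Hopf module over $M_\cT$. It is also a morphism from~\eqref{E:ext} to the tensor product of~\eqref{E:ext} with $M_\cT$. Hence the coaction on $\cA/\cT$ is
\begin{equation}\label{E:dual}
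\varphi\longmapsto(\varphi\otimes\id)\rho\ \in\ \Hom(P,R\otimes M_\cT)=(\cA/\cT)\otimes M_\cT .
\end{equation}
Let $\fn\subseteq\cO(\cT)$ be the ideal of functions vanishing on $Rg$. By~\eqref{E:dual}, $\varphi\in V_g$ if and only if $\varphi$ kills $\fn P$.

The submodule $\fn P$ is a coideal of $M$. Indeed, a function $a\in\cO(\cA)$ kills it exactly when $\fn a\subseteq\cO(\cT)$. In that case $\fn a\subseteq\fn$, because $\fn a$ vanishes on the orbit of a group-like element over $g$. So such functions form a subalgebra.

Let $P'$ be the smallest direct summand of $P$ containing $\fn P$. The map $\Delta:P'\to(M/P')^{\otimes2}$ lands in a free module and kills $\fn P$, so it is zero. Thus $M/P'$ is a tree. Its support $\cA'$ is multiplicative, and $\cA'/\cT=(\cA/\cT)\cap V_g$.

Finally, $\cA'/\cT$ is finitely generated and chains tend to $0$. So there is a multiplicative lattice $\cT'$ with $\cT\subseteq\cT'\subseteq\Phi_{-2}$ which contains the terms $v_j$, $j\ge1$, of all its chains. The lattice $\cA'\cT'$ has the same image in $V$ as $\cA'$, since that image is a subcomodule of $V_g$. It has the required properties.
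\end{proof}

\begin{thm}\label{T:ends}
Let $L$ be a finitely generated Lie algebra with a free ideal of codimension one, over an algebraically closed field of characteristic $0$. Then $H^1(L,U(L))\neq0$ if and only if $L$ is a linear extension of a subalgebra or a free product of two nonzero subalgebras.
\end{thm}

\begin{proof}
On a free product $A*B$ there is a cocycle which is zero on $A$ and the inclusion on $B$. On a linear extension $A\langle T\rangle$ there is the cocycle extending $T\to T/A\subseteq U(A)$. Both are nonzero. If $A\neq0$ they are not inner, because $U$ is a domain. If $A=0$, then $L=\field$ and the claim is clear.

Conversely, let $H^1(L,U)\neq0$. We may assume $N\neq0$. Take $\cA$, $\cT$ and $g$ as in Lemma~\ref{L:form}, and use the notation of~\eqref{E:ext}.

By~\eqref{E:Tak}, $\cA/\cT$ has a basis of $q\geq1$ coinvariants. By~\eqref{E:dual}, this basis identifies $P$ with $R^q$ as a Hopf module over $Rg$. So $P^{\co}=U(N_g)^q$, and it generates $P$. The subcoalgebra
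\[
M^{\co}=\{m\in M\mid\rho(m)=m\otimes g\}
\]
contains a group-like element over $g$. Hence it is a tree for the free Lie algebra $N_g$, and the kernel of its counit is $P^{\co}$.

Proposition~\ref{P:free} gives a morphism $\psi$ from $M^{\co}$ to an elementary tree for $N_g$, with some constant $c$. It sends a group-like $\wt g$ to $1$. On $P^{\co}$ it is $\varphi\,\zeta$, for a nonzero $\varphi\in\cA/\cT$.

The chain of $\varphi$ defines a cone $E$ for $L$, with $\ov E=U\zeta$ and $[E]\neq0$. All terms of the chain lie in $\cA$, so there is a morphism $\theta:M\to E$ of cones for $N$. Modulo $\cT$, the chain reduces to its initial term $\varphi$. Therefore $\theta|_P=\varphi\,\zeta$, after changing the sign of $\zeta$ if necessary. Put $1=\theta(\wt g)$. Then $\theta$ restricts to $\psi$ on $M^{\co}$.

Define $\Delta:E\to E\otimes E$ by $\Delta1=1\otimes1$, by~\eqref{E:elem}, and by $U$-linearity on $U\zeta$. The failure of $\Delta$ to be a module map is the $1$-cocycle
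\[
\Gamma(x)=\Delta(x\cdot1)-x\cdot(1\otimes1)\qquad(x\in L),
\]
with values in the free module $\ov{E\otimes E}$. We show that $\Gamma=0$.

Let $\Xi=\Delta\theta-(\theta\otimes\theta)\Delta$. This map is $R$-linear on $\ov M$ and vanishes on $M^{\co}$. So it vanishes on $P$, and its restriction to $\ov M$ factors through $\ov M_\cT$. For $x\in N$ we have $\Gamma(x)=\Xi(x\wt g)$. Hence each coordinate of $\Gamma$ has its chain inside $\cT$. Since $\nabla$ is injective on $\cT$, these chains are zero. Thus $\Gamma(x)=xh$ for some $h\in\ov{E\otimes E}$.

Now $m\mapsto\Xi(m)+\epsilon(m)h$ is an $R$-linear map from the reduced cone $M$ to a free module. It is therefore zero, and evaluating at $\wt g$ gives $h=0$.

So $E$ is an elementary tree for $L$ with $[E]\neq0$. By Proposition~\ref{P:split}, $L$ splits.
\end{proof}

\begin{thm}\label{T:structure}
Every Lie algebra $L$ as in Theorem~\ref{T:ends} is obtained from $0$ and finitely many one-ended subalgebras by finitely many free products and linear extensions.
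\end{thm}

\begin{proof}
We may assume $N\neq0$. Every nonzero finitely generated subalgebra $B$ has a free ideal of codimension one. This is $B\cap N$ if $B\not\subseteq N$, and otherwise $B$ is free. We argue by induction on the dimension of $\DD\otimes_UUB$, with $\DD$ as in Lemma~\ref{L:coherent}.

If $B$ is not one-ended, the proof of Theorem~\ref{T:ends} splits it along an elementary tree. Let $A$ be a free factor or the base of the linear extension. Then $UB/UA$ is isomorphic to a nonzero left ideal $X$ of $U$. By coherence $UA$ is finitely generated, and hence so is $A$. Moreover $\Tor_1^U(\DD,X)=0$ and $\DD\otimes_UX\neq0$. So the dimension is smaller for $A$ than for $B$.
\end{proof}

\begin{cor}\label{C:free}
For $L$ as in Theorem~\ref{T:ends}, $U(L)$ is a tensor Hopf algebra if and only if $L$ has no one-ended subalgebra.
\end{cor}

\begin{proof}
Subalgebras of a free Lie algebra are free, so they are not one-ended. Conversely, if $A$ is free then so are the left ideals of $U(A)$. A linear extension of $A$ is then a free product of $A$ with a free Lie algebra. Apply Theorem~\ref{T:structure}.
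\end{proof}

\begin{exa}\label{Ex:main}
Let $L$ be the Lie algebra~\eqref{E:example}. It has a free ideal of codimension one, with basis $x,z,b,Db,D^2b,\dots$. It is the linear extension of the abelian Lie algebra $\langle t,x\rangle$ by the ideal $(x,t)$ of $\field[t,x]$, with $z\mapsto x$ and $b\mapsto t$. So it is not one-ended.

Suppose $L=A*B$ with nonzero factors. As $L$ is positively graded, neither factor is perfect. The image of $H_2(L)$ in $\Lambda^2H_1(L)$ is spanned by $t\wedge x$ and $t\wedge z-x\wedge b$. It must be the direct sum of a subspace of $\Lambda^2H_1(A)$ and a subspace of $\Lambda^2H_1(B)$. The second bivector is nondegenerate, so both $H_1(A)$ and $H_1(B)$ have dimension $2$. The image then contains two independent decomposable bivectors. But the only decomposable ones in it are the multiples of $t\wedge x$. Hence $L$ is not a free product, and linear extensions are needed in Theorem~\ref{T:ends}.
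\end{exa}

\end{document}
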